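\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lessapprox}

\title{The variance of squarefree numbers to a single modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the asymptotic formula for the variance of the squarefree integers up to $X$ in the reduced classes modulo $q$, unconditionally, for every $q$ between $X^{5/12+\epsilon}$ and $X^{1-\epsilon}$. With the Riemann hypothesis for Dirichlet $L$-functions we replace the error term $X^{23/15}q^{-13/15}$ of Nunes by $X^{2/3+\epsilon}$, which gives the exponent $1/3$ for all moduli. For a special family of moduli we then pass $1/3$ and reach $3/11$.
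\end{abstract}
\maketitle

\section{Introduction}

For $2\le q\le X$ and $(a,q)=1$ put
$$
E(X,q,a)=\sum_{\substack{n\le X\\ n\equiv a\ (q)}}\mu^2(n)-\frac6{\pi^2}\prod_{p\mid q}\Big(1-\frac1{p^2}\Big)^{-1}\frac Xq,
\qquad \cM_2(X,q)=\sideset{}{^*}\sum_{a\bmod q}E(X,q,a)^2,
$$
the star restricting the sum to reduced classes. Croft \cite{Cr} evaluated a similar variance on average over $q$, and Blomer \cite{Bl} bounded $\cM_2(X,q)$ for each $q$. Nunes \cite[Theorem 1.1]{Nu} proved that
\begin{equation}\label{nunes}
\cM_2(X,q)=C_qX^{1/2}q^{1/2}+O\big(d(q)X^{1/3}q^{2/3}+X^{23/15}q^{-13/15}(\log X)^{15}\big),
\end{equation}
where
$$
C_q=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big)\prod_{p\mid q}\Big(1+\frac2p\Big)^{-1}.
$$
This is an asymptotic formula for $X^{31/41+\epsilon}\le q\le X^{1-\epsilon}$. Le Boudec \cite{LB} obtained the upper bound $X^{1/2+\epsilon}q^{1/2}$ for $q\ge X^{1/2}$, and Parry \cite{Pa} reduced the first error term for the variance over all classes. The widest ranges are due to Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite[Theorem 2]{GMRR}. For prime $q$ they replaced $31/41$ by $5/11$, and by $1/3$ on the generalized Lindel\"of hypothesis, saving a small power in the error term. They remark that their method should extend to composite $q$.

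Our first theorem has no hypothesis and no restriction on the shape of $q$.

\begin{thm}\label{A}
For every $\epsilon>0$ there is $\delta>0$ such that, uniformly for $X^{5/12+\epsilon}\le q\le X^{1-\epsilon}$,
$$
\cM_2(X,q)=C_qX^{1/2}q^{1/2}\big(1+O_\epsilon(X^{-\delta})\big).
$$
\end{thm}

The next results use the Riemann hypothesis for Dirichlet $L$-functions (GRH). Let
$$
\cV(Y,q)=\sum_{(g,q)=1}\mu^2(g)\prod_{p\nmid gq}\Big(1-\frac2{p^2}\Big)\Big\{\frac Y{g^2}\Big\}\Big(1-\Big\{\frac Y{g^2}\Big\}\Big).
$$

\begin{thm}\label{B}
Assume GRH. Uniformly for $2\le q\le X$,
\begin{equation}\label{Beq}
\cM_2(X,q)=\varphi(q)\cV(X/q,q)+O_\epsilon\Big(X^\epsilon\big(X^{2/3}+\min(X^{1/2}q^{1/3},Xq^{-1/3})\big)\Big).
\end{equation}
\end{thm}

In this notation, \cite[Lemma 4.3]{Nu} states that
\begin{equation}\label{V}
\varphi(q)\cV(Y,q)=C_q\,qY^{1/2}+O\big(d(q)qY^{1/3}\big)\qquad(Y\ge1).
\end{equation}
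Since $X^{1/2}q^{1/3}$ is the geometric mean of $X^{2/3}$ and $X^{1/3}q^{2/3}$, we obtain the following. It removes the factor $(X/q)^{13/15}$ from the last term of \eqref{nunes}.

\begin{cor}
Assume GRH. Uniformly for $2\le q\le X$,
$$
\cM_2(X,q)=C_qX^{1/2}q^{1/2}+O_\epsilon\big(X^{1/3+\epsilon}q^{2/3}+X^{2/3+\epsilon}\big).
$$
\end{cor}

We know of no earlier case of the asymptotic formula with $q\le X^{1/3}$. Our last theorem supplies many.

\begin{thm}\label{C}
Assume GRH and let $\epsilon>0$. For each large $X$ there is an integer $r\le X^\epsilon$ with the following property. If $X^{3/11+\epsilon}\le Q\le X^{1/2}$, then
$$
\cM_2(X,q)=C_qX^{1/2}q^{1/2}\big(1+O_\epsilon(1/\log X)\big)
$$
for all but a proportion $O_\epsilon(1/\log X)$ of the moduli $q=rp\in(Q,2Q]$ with $p$ prime.
\end{thm}

\subsection{Discussion of the hypotheses and the ranges}
A proof of GRH was announced in November 2026 \cite{Al}. We have not examined it, so we display GRH wherever it is used. Granted that proof, Theorems \ref{B} and \ref{C} are unconditional, as is the range $1/3$ of \cite{GMRR} for primes, and Theorem \ref{B} contains Theorem \ref{A}.

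Theorem \ref{A} is independent of \cite{Al}. It does use two recent preprints. One is the zero-free half-plane $\Re s>7/8$ of \cite{OAI}. The other is the extension to characters, by Chen, Gupta and Li \cite{CGL}, of the large value estimate of Guth and Maynard \cite{GM}.

One expects the asymptotic formula for every $q$ with $X^\epsilon\le q\le X^{1-\epsilon}$. We do not prove this. The main term comes from square divisors $d^2$ with $d$ near $(X/q)^{1/2}$. For $q<X^{1/3}$ these $d$ exceed $q$, and sums such as $\sum_d\mu(d)\mu(d+hq)$ enter. We can bound them only on average over $q$.

\subsection{Small and large square divisors}
As in \cite{GMRR}, we treat small $d$ by Fourier series and large $d$ by Dirichlet polynomials. The small $d$ lead to the congruence $n_1d_2^2\equiv n_2d_1^2\pmod q$, and Theorem \ref{B} rests on a sharper count of its solutions. In Theorem \ref{C} the factor $r$ suppresses the terms in which $n_1n_2$ is not a square. The remaining congruences are linear modulo $p$, and we average them in the manner of Friedlander and Goldston \cite{FG}.

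For Theorem \ref{A} we factor $\mu(d)$ and use two further large value estimates. One follows arguments of Jutila \cite{Ju} and Bourgain \cite{Bo}. The other applies an elementary form of the amplification of Bykovski\u\i{} \cite{By} and of Fouvry, Kowalski and Michel \cite{FKM} to many characters at once.

\section{Notation}

We put $H=X/q$ and $\cL=\log X$, and $c_q$ is the Ramanujan sum. The relation $A\la B$ means $A\ll_\epsilon X^\epsilon B$ for every $\epsilon>0$. For functions on the reduced classes modulo $q$ we write $\langle F,G\rangle=\sum_a^*F(a)\overline{G(a)}$ and $\|F\|^2=\langle F,F\rangle$. A vector of $\Z^2$ is \emph{primitive} if its coordinates are coprime. We fix a smooth $W\ge0$, supported in $[1/2,2]$, with $\sum_DW(x/D)=1$ for $x\ge1$. Here and below $D$ runs over $1,2,4,\dots$.

\section{Initial steps}

Since $E(X,q,a)\ll X^{1/2}$, changing each $E(X,q,a)$ by $O(1/q)$ changes $\cM_2(X,q)$ by $O(X^{1/2})$, which is acceptable. We may therefore assume that $X\in\Z+\frac12$. Throughout, $d,d_1,d_2$ are coprime to $q$. Put
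$$
\Delta_d(a)=\#\{1\le m\le X/d^2:\ d^2m\equiv a\ (q)\}-\frac H{d^2},\qquad E_D=\sum_d\mu(d)W(d/D)\Delta_d .
$$
Then $E(X,q,a)=\sum_{D\le X}E_D(a)+O(1/q)$, so that
\begin{equation}\label{start}
\cM_2(X,q)=\Big\|\sum_{D\le X}E_D\Big\|^2+O(X^{1/2}).
\end{equation}
The Fourier series of the sawtooth function gives
\begin{equation}\label{fourier}
\Delta_d(a)=\sum_{0<|n|\le N_*}\theta(n,d)\,e\Big(\frac{-na\bar d^{\,2}}q\Big)
+O\bigg(\sum_{\xi=0,1}\Big(1+N_*\operatorname{dist}\Big(\frac{\xi X/d^2-a\bar d^{\,2}}q,\Z\Big)\Big)^{-1}\bigg),
\end{equation}
where
\begin{equation}\label{theta}
\theta(n,d)=\frac{e(nH/d^2)-1}{2\pi in},\qquad|\theta(n,d)|\le\min\Big(\frac1{|n|},\frac H{d^2}\Big).
\end{equation}
For $N_*=X^{10}$ and $d\le2X$ the error is $O(X^{-7})$. Hence, up to $O(1)$, $\langle E_{D_1},E_{D_2}\rangle$ equals
\begin{equation}\label{inner}
\sum_{d_1,d_2}\mu(d_1)\mu(d_2)W\Big(\frac{d_1}{D_1}\Big)W\Big(\frac{d_2}{D_2}\Big)
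\sum_{0<|n_1|,|n_2|\le X^{10}}\theta(n_1,d_1)\overline{\theta(n_2,d_2)}\,c_q(n_1d_2^2-n_2d_1^2).
\end{equation}
We call a term \emph{diagonal} if $n_1d_2^2=n_2d_1^2$.

\section{Preparatory results}

\begin{lem}\label{count}
Let $\mathcal B_1,\mathcal B_2\subset\mathbb R^2$ be symmetric convex bodies of areas $V_1,V_2\gg1$. The number of primitive $(m_1,m_2)\in\mathcal B_1$ and $(e_1,e_2)\in\mathcal B_2$ with $\gcd(e_1e_2,f)=1$ and $m_1e_2^2\equiv m_2e_1^2\pmod f$ is
$$
\ll_\epsilon f^\epsilon\big(\min(V_1,V_2)+V_1V_2/f\big).
$$
\end{lem}

\begin{proof}
A sublattice of index $f$ has $O(1+V/f)$ primitive vectors in a symmetric convex body of area $V$ (cf.\ \cite{HB2}). Indeed, its points in the body either lie on a line through the origin or number $O(V/f)$. Each of the $O(V_2)$ vectors $(e_1,e_2)$ confines $(m_1,m_2)$ to one such lattice. In a solution $m_1m_2$ is coprime to $f$, so each of the $O(V_1)$ vectors $(m_1,m_2)$ confines $(e_1,e_2)$ to $O(f^\epsilon)$ such lattices.
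\end{proof}

The next lemma is the device of Montgomery and Vaughan \cite{MV1}.

\begin{lem}\label{grh}
Assume GRH. For $D\le X$ and every $\chi\bmod q$ we have $\langle E_D,\bar\chi\rangle\la(X/D)^{1/2}$. In particular $\|E_D\|^2\la X/D$.
\end{lem}

\begin{proof}
Let $A_D(\chi,t)=D^{1/2}\sum_d\mu(d)W(d/D)\chi(d)^2d^{-1-2it}$. We apply Perron's formula and move the contour to $\Re s=1/2$. For principal $\chi$ the residue cancels the terms $H/d^2$. Thus
\begin{equation}\label{perron}
\langle E_D,\bar\chi\rangle\ll1+\Big(\frac XD\Big)^{1/2}\int_{-X^3}^{X^3}|L(\tfrac12+it,\chi)A_D(\chi,t)|\frac{dt}{1+|t|}.
\end{equation}
Littlewood's bounds for $L$, and for $1/L$ on $\Re s=\frac12+1/\log\cL$ (see \cite[\S13.2]{MV2}), give
\begin{equation}\label{little}
|L(\tfrac12+it,\chi)|+|A_D(\chi,t)|\le\exp\big(O(\cL/\log\cL)\big)\qquad(|t|\le X^3).
\end{equation}
This proves the first claim, and Parseval's identity gives the second.
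\end{proof}

\section{Main term and proof of Theorem \ref{B}}

\begin{lem}\label{diag}
The sum of $\mu(d_1)\mu(d_2)\theta(n_1,d_1)\overline{\theta(n_2,d_2)}$ over all diagonal quadruples is $\cV(H,q)$. For $1\le y\le X$ and $z\ge1/2$, the sum of the absolute values is $O(\cL H/y)$ over the terms with $\max d_i>y$, and $O(yz^{-1/2})$ over those with $\min d_i\le y$ and $\max|n_i|>z$.
\end{lem}

\begin{proof}
The diagonal is given by $d_i=ge_i$, $n_i=je_i^2$, with $e_1,e_2$ coprime and $j\ne0$. There
$$
\theta(n_1,d_1)\overline{\theta(n_2,d_2)}=\frac{|e(jH/g^2)-1|^2}{(2\pi je_1e_2)^2},
\qquad\text{and}\qquad\sum_{j\neq0}\frac{|e(jx)-1|^2}{(2\pi j)^2}=\{x\}(1-\{x\}).
$$
Summing over $e_1,e_2$ gives $\cV(H,q)$. The two tails are
$\ll\sum_ee^{-2}\sum_{g>y/e}H/g^2$ and $\ll y\sum_{|j|e^2>z}(je)^{-2}$.
\end{proof}

\begin{prop}\label{head}
Let $\mathcal D$ be a set of pairs with $D_1D_2\le X^{2/3}$ which contains all pairs with $D_1,D_2\le X^{1/3}$. Then, unconditionally, $\sum_{\mathcal D}\langle E_{D_1},E_{D_2}\rangle$ is given by the right side of \eqref{Beq}.
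\end{prop}

\begin{proof}
By Lemma \ref{diag}, the diagonal terms of \eqref{inner} give $\varphi(q)\cV(H,q)+O(X^{2/3}\cL)$. In the other terms write $d_i=ge_i$ and $n_i=jm_i$, with $g,j\ge1$ and $(e_1,e_2)$, $(m_1,m_2)$ primitive. The Ramanujan sum is at most $(q,j)f$ in modulus, where $f=(q,m_1e_2^2-m_2e_1^2)$.

Fix $f\mid q$ and dyadic sizes $G,J,E_i,M_i$ for $g,j,e_i,|m_i|$. Put $E=E_1E_2$, $M=M_1M_2$ and $Y=\min(M,E)$, and let $\Theta$ be the maximum of $|\theta(n_1,d_1)\theta(n_2,d_2)|$ in these ranges. Since $\sum_{j\asymp J}(q,j)\la J$, Lemma \ref{count} bounds the contribution by
$$
\la GJ\Theta ME+S,\qquad S=fGJ\Theta Y .
$$
As $\Theta\ll1/(J^2M)$, the first term is $\ll GE\ll X^{2/3}$. Because $f$ divides the nonzero integer $m_1e_2^2-m_2e_1^2$, we may assume by symmetry that $M_1E_2^2\gg f$. Then \eqref{theta} bounds $\Theta$ by a constant times each of $H/(JG^2f)$, $1/(J^2M)$ and $H^2/(G^4E^2)$. Hence
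$$
S\ll\frac{HY}G,\qquad S\ll\frac{qG}J,\qquad S\ll\frac{qH^2J}{G^3Y}.
$$
The geometric mean with weights $(\frac16,\frac23,\frac16)$ is at most $H^{1/2}q^{5/6}=X^{1/2}q^{1/3}$. With equal weights it is at most $Hq^{2/3}=Xq^{-1/3}$.
\end{proof}

To prove Theorem \ref{B}, expand \eqref{start}. Proposition \ref{head} deals with the pairs having $D_1D_2\le X^{2/3}$. By Lemma \ref{grh} and Cauchy's inequality, each other pair contributes $\la X(D_1D_2)^{-1/2}\le X^{2/3}$.\qed

\section{Proof of Theorem \ref{C}}

Fix $\eta>0$, small in terms of $\epsilon$, and put $k=\lfloor\eta\cL/\log\cL\rfloor$ and $K=(4/3)^{k/2}$. Then $K\la1$, while $K$ exceeds every fixed power of $\cL$, and the right side of \eqref{little} is $K^{O(1)}$.

\subsection{The choice of $r$}
Let $r$ be a product of $k$ distinct primes $\ell\in(\cL^5,2\cL^5]$, so that $r\le X^{6\eta}$. Let $\kappa(m)$ be the product of $1/\ell$ over those $\ell\mid r$ with $(\frac m\ell)=-1$. By GRH, a non-square $m$ with $|m|\le X^2$ is a non-residue for a proportion $\frac12+o(1)$ of the primes of the interval. If the $k$ primes are drawn at random, the expectation of $\kappa(m)$ is therefore at most $(3/4)^k$. So we can fix $r$ with
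\begin{equation}\label{choice}
\sum_{\substack{0<|n_1|,|n_2|\le X\\ n_1n_2\text{ not a square}}}\frac{\kappa(n_1n_2)}{|n_1n_2|}\ll\frac{\cL^2}{K^2}.
\end{equation}
Put
$$
P=Q/r,\qquad H_0=X/Q,\qquad D_0=KH_0^{1/2},\qquad N_*=H_0^{1/4}X^{4\eta}.
$$
The hypothesis on $Q$ gives
\begin{equation}\label{range}
H_0^{3/8}\le QX^{-\epsilon}.
\end{equation}
Let $\E$ denote the mean over primes $p\in(P,2P]$, and put $q=rp$. Call a quantity \emph{negligible} if the mean of its modulus is $O(K^{-1/3}QH_0^{1/2})$. By Markov's inequality and the triangle inequality, we may discard from \eqref{start} negligible terms, and also $O(\cL)$ functions whose squared norms are negligible.

\subsection{Three reductions}
Let $\Pi$ be the orthogonal projection onto the span of the characters $\psi\chi$, where $\psi$ is a character modulo $r$, $\chi$ is one modulo $p$, and $\chi^2\ne\chi_0$. For any character modulo $q$, the P\'olya--Vinogradov inequality and Lemma \ref{grh} bound its inner product with $E_D$ by
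$$\la\min(Dq^{1/2},(X/D)^{1/2})\le X^{1/3}q^{1/6}.$$
So $\|E_D-\Pi E_D\|^2\la rH^{2/3}$, which is negligible.

Next, $\|\Pi E_D\|^2$ is negligible for $D>D_0$. For $D>P^2$ this follows from Lemma \ref{grh}. For $D\le P^2$, by \eqref{perron} it suffices to show that, for $|t|\le X^3$,
$$
\E\ \frac1q\sum_\psi\sum_{\chi^2\neq\chi_0}|L(\tfrac12+it,\psi\chi)A_D(\psi\chi,t)|^2\ll\cL K^{1/2}.
$$
For the terms with $|L|^2\le K^{1/2}$ this is the large sieve, applied for each $\psi$. On GRH, any fixed moment of $|L(\frac12+it,\cdot)|$ over the primitive characters modulo $f$ is $\ll\varphi(f)(\log f)^{O(1)}$, uniformly for $|t|\le f^{O(1)}$ \cite[Theorem 1]{Sz}. Our conductors are at least $p$, and the Euler factors at $r$ have bounded product. So there are $O_A(qK^{-A})$ other terms for every $A$, and \eqref{little} disposes of them.

Finally we use \eqref{fourier} for $D\le D_0$, with the present $N_*$. The total error at $a$ is $\ll\sum_{n\equiv a\,(q)}\omega(n)$, where for $n\ne0$
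$$
\omega(n)=\sum_{\xi=0,1}\ \sum_{\substack{b^2m=n,\ 1\le b\le2D_0\\|m-\xi X/b^2|\le Q}}\Big(1+\frac{N_*}Q\Big|m-\frac{\xi X}{b^2}\Big|\Big)^{-1}.
$$
This weight does not depend on $p$, is $\la1$, and has total mass $\la D_0Q/N_*$. A nonzero difference of two points of its support has $O(1)$ prime factors above $P$. So the mean of the squared norm of the error is $\la D_0Q/N_*+(D_0Q/N_*)^2/P$, which is negligible.

Since $N_*<P$, we are left with the sum over $D_1,D_2\le D_0$ and $0<|n_1|,|n_2|\le N_*$ of
$$
B=\sum_{d_1,d_2}\mu(d_1)\mu(d_2)W\Big(\frac{d_1}{D_1}\Big)W\Big(\frac{d_2}{D_2}\Big)\theta(n_1,d_1)\overline{\theta(n_2,d_2)}\,
c_r(u)\,\frac p{p-1}\sum_{\chi^2\ne\chi_0}\chi(n_1d_2^2)\bar\chi(n_2d_1^2),
$$
where $u=n_1d_2^2-n_2d_1^2$.

\subsection{An upper bound}

\begin{lem}\label{Bbound}
With $D_i'=D_i+X^{-\eta}H_0^{1/2}$ we have $\E|B|\ll\cL Q(D_1'D_2')^{1/2}\kappa(n_1n_2)/|n_1n_2|$.
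\end{lem}

\begin{proof}
For $\ell\mid r$, expand $c_\ell(u)=\ell\mathbf 1_{\ell\mid u}-1$ in characters of $d_1/d_2$ modulo $\ell$. The moduli of the coefficients have sum at most $\ell+1$, and $c_\ell(u)=-1$ identically if $n_1n_2$ is a non-residue. Hence
\begin{equation}\label{cr}
c_r(u)=\sum_{\psi\bmod r}\gamma_\psi\psi(d_1)\bar\psi(d_2),\qquad\sum_\psi|\gamma_\psi|\ll r\kappa(n_1n_2).
\end{equation}
Put $b_j=\mu(j)\psi(j)W(j/D)$, and let $A$ be $0$ or $nX/r$, where $|n|\le N_*$. By Cauchy's inequality it suffices to prove that
$$
\E\sum_{\chi\bmod p}\Big|\sum_jb_j\chi(j)e\Big(\frac A{pj^2}\Big)\Big|^2\ll\cL PD'.
$$
We use orthogonality and then, by positivity, replace $p$ by all integers $m$ with a smooth weight $V(m/P)$. The left side is
$$
\ll\cL\sum_mV(m/P)\sum_{j_1\equiv j_2\ (m)}b_{j_1}\bar b_{j_2}\,e\Big(\frac Am\big(j_1^{-2}-j_2^{-2}\big)\Big).
$$
The terms $j_1=j_2$ give $O(\cL PD)$. In the others $j_1-j_2=hm$ with $0<|h|\ll D/P$. For given $h$ the sum is
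$$
\sum_{j_1\equiv j_2\ (h)}b_{j_1}\bar b_{j_2}V\Big(\frac{j_1-j_2}{hP}\Big)e\Big(-\frac{Ah(j_1+j_2)}{j_1^2j_2^2}\Big).
$$
As a function of $(j_1/D,j_2/D)$, the smooth weight has derivatives of order $\nu$ of size $O(T_h^\nu)$, where $T_h=1+N_*H_0/D^2+D/(|h|P)$. By Plancherel's theorem its Mellin transform has $L^1$ norm $O(T_h)$. We take out the factor $(j_1,h)=(j_2,h)$, detect the congruence by characters, and apply GRH to both M\"obius sums. The result is $\la DT_h$. The sum over $h$ is $\la(D^2+N_*H_0)/P$, and this is $\ll PX^{-\eta}H_0^{1/2}$ by \eqref{range}.
\end{proof}

\subsection{The remaining terms}
By Lemma \ref{Bbound} and \eqref{choice}, the terms in which $n_1n_2$ is not a square are negligible. In the others $n_i=sk_i^2$ with $s$ squarefree and $k_i\ge1$. The sum of $1/(n_1n_2)$ over such pairs with $\max|n_i|>K^4$ is $O(K^{-2})$. So the lemma allows us to assume also that
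$$
|n_i|\le K^4,\qquad K^{-3}H_0^{1/2}\le D_i\le KH_0^{1/2}.
$$
The weights $W\theta$ can now be removed by partial summation, at a cost $\la1$ which is uniform in $p$. Moreover
$$
\frac p{p-1}\sum_{\chi^2\ne\chi_0}\chi(n_1d_2^2)\bar\chi(n_2d_1^2)=p\mathbf 1_{p\mid u}-\frac{2p}{p-1}.
$$
By \eqref{cr} and GRH, the constant contributes $\la rH_0^{1/2}$. By Lemma \ref{diag}, the terms with $u=0$ give $\varphi(q)\cV(H,q)$ up to a negligible error.

If $p\mid u\ne0$, then $p$ divides exactly one of the nonzero integers $k_1d_2\pm k_2d_1$. We may drop the condition $p\nmid d_1d_2$, since this adds only $\la H_0/P^2$ pairs. Let $R(v)$ be the sum of $\mu\psi(j_1)\mu\bar\psi(j_2)$ over $j_i\le y_i$ with $k_1j_2\pm k_2j_1=v$, where $y_i\le2D_0$. On GRH, $\sum_{j\le y}\mu(j)e(\alpha j)\ll y^{3/4+\epsilon}$ uniformly in $\alpha$ \cite{BH}, and inserting $\psi$ costs at most a factor $r$. By Parseval's identity, $\sum_v|R(v)|^2\la r^2D_0^{5/2}$. Therefore
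$$
\E\,q\sum_{p\mid v\ne0}|R(v)|\la\frac QP\sum_v|R(v)|\la r^2H_0^{7/8},
$$
which is negligible by \eqref{range}. The theorem now follows from \eqref{V}.\qed

\section{Bounding the large divisors without GRH}

\subsection{Large values}\label{conv}
Let $T\ge1$ and $Z=qT$. In this section and in the appendix we work along a sequence on which $Z\to\infty$ and $\log Z\asymp\log X$. We pass to subsequences freely, so that each quantity of polynomial size is $Z^{c+o(1)}$ for some constant $c$; we write it as $Z^c$. Let $T=Z^\tau$, so that $\tau<1$.

A \emph{spaced set} is a set of pairs $(\chi,t)$ with $|t|\la T$, the characters having a common modulus which divides $q$, such that $|t-t'|\ge1$ for distinct pairs with the same character. A \emph{polynomial of length $N$} is a sum
$$
F(\chi,t)=N^{-1/2}\sum_{n\asymp N}a_n\chi(n)n^{-it},\qquad a_n\la1 .
$$
It is \emph{smooth} if $a_n=V(n/N)$ for a bump function $V$ with bounded derivatives. It has \emph{size $w$} on a set if $|F|^2\ge Z^{w-o(1)}$ there.

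\begin{lem}\label{known}
Let a polynomial of length $Z^\alpha$ have size $w$ on a spaced set of $Z^\rho$ points. If $\rho>\alpha-w$, then
$$
\rho+w\le1,\qquad\rho+3w\le1+\alpha,\qquad w\le\tfrac12,
$$
and, provided $\alpha>\frac23$, also $\rho+2w\le\max(\frac43,\alpha+\frac12)$. Moreover, every spaced set of $R$ points satisfies
\begin{equation}\label{HB}
\frac1N\sum_{n,n'\asymp N}\Big|\sum_{(\chi,t)}\chi(n)\bar\chi(n')(n/n')^{-it}\Big|^2\la R^2+RN+R^{5/4}Z^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We may sort the characters by conductor and move coprimality conditions into the coefficients. The first two bounds are the mean value theorem and Huxley's theorem \cite[Ch.~9]{IK}, and the third follows from the second. For $N\ge Z^{2/3}$, \cite[Theorem 1.1]{CGL} bounds the number of points with $|F|^2\ge U$ by
$$\la NU^{-1}+(Z^{1/2}N+q^{4/3}T+ZN^{2/5})U^{-2},$$
which gives the fourth. The estimate \eqref{HB} is Heath-Brown's \cite{HB1}, in the form recorded in \cite[\S2]{CGL}.
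\end{proof}

The next lemma is proved in the appendix.

\begin{lem}\label{smooth}
Let a smooth polynomial have size $w$ on a spaced set of $Z^\rho$ points with non-principal characters. Then $\rho+2w\le1$. If $w>\frac3{10}+\frac7{10}\tau$, then $\rho+4w\le\frac32+\frac\tau2$.
\end{lem}

\begin{lem}\label{JB}
Let a polynomial $F$ of length $Z^\alpha$ have size $w$ on a spaced set of $Z^\rho$ points, where $\frac15\le\rho\le\frac3{10}$. If $\lambda:=\alpha-w<\rho$, then
\begin{equation}\label{JBeq}
w\le\frac9{20}\qquad\text{and}\qquad w-\frac\lambda2\le\frac{59}{120}-\frac{7\rho}{12}.
\end{equation}
\end{lem}

\begin{proof}
Note that $\lambda\ge0$. With $N=Z^\alpha$ and a suitable bump function $V$, the Hal\'asz--Montgomery inequality gives
$$
Z^{2\rho+w}\la\sum_{r,s}\Big|\sum_nV(n/N)\chi_r\bar\chi_s(n)n^{-i(t_r-t_s)}\Big|.
$$
We reflect the inner sum, as in \cite{Ju}, by the functional equation of the primitive character $\xi$ inducing $\chi_r\bar\chi_s$. The poles contribute $\la Z^{\rho+\alpha}$, which is too small. What remains of the inner sum is $\la N^{1/2}$ times an average, over $|v|\la1$, of $|\sum_{m\le Z^{1-\alpha}}\xi(m)m^{-1/2-i(t_r-t_s+v)}|$. The part of $m$ composed of primes dividing $q$ takes $\la1$ values. After removing it we may replace $\xi$ by $\chi_r\bar\chi_s$.

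By pigeonholing, there are $y\ge0$, a set $\mathcal P$ of $Z^{2\rho-y}$ pairs $(r,s)$, and a polynomial $G$ of length at most $Z^{1-\alpha}$, such that $G$ has size $w-\lambda+2y$ at the points $(\chi_r\bar\chi_s,t_r-t_s)$ with $(r,s)\in\mathcal P$. Summing $|G^2|^2$ over all pairs and using \eqref{HB}, we find that $2(w-\lambda)\le\max(2-2\alpha-\rho,\frac12-\frac34\rho)$. That is,
\begin{equation}\label{jut}
w\le\max\big(\tfrac12-\tfrac\rho4,\ \lambda+\tfrac14-\tfrac{3\rho}8\big).
\end{equation}
This gives the first bound.

Suppose that $z=w-\lambda/2$ violates the second, so that $z>19/60$. Then $\lambda\ge\rho/2$, since otherwise $F^2$ would violate the first bound. The second alternative in \eqref{jut} would give $z\le\frac14+\frac\rho8<\frac{19}{60}$. Thus
\begin{equation}\label{wz}
z+\rho/4\le w\le1/2-\rho/4.
\end{equation}
Choose a maximal spaced subset $\Omega$ of the points $(\chi_r\bar\chi_s,t_r-t_s)$ with $(r,s)\in\mathcal P$. Huxley's bound for $G^2$ gives
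$$
|\Omega|\la Z^{\sigma-4y},\qquad\sigma=\max(2-4w,\,3-8z)\in[\rho,\tfrac23].
$$
For $(r,s)\in\mathcal P$ there is $(\xi,t)\in\Omega$ with $\chi_r=\chi_s\xi$ and $|t_r-t_s-t|\le1$, and $s,\xi,t$ leave $O(1)$ choices for $r$. By Sobolev's inequality,
$$
Z^{2\rho-y+w}\la\int_{-1}^1\sum_s\sum_{(\xi,t)\in\Omega}\big(|F|^2+|\partial_tF|^2\big)(\chi_s\xi,t_s+t+v)\,dv .
$$
We open the squares, apply Cauchy's inequality to the sum over $n,n'$, and use \eqref{HB} for both sets. This gives
$$
3\rho+2w\le\sigma+\max\big(\alpha,\tfrac12+\tfrac\rho4\big)+\max\big(\alpha,\tfrac12+\tfrac\sigma4\big),\qquad\alpha=3w-2z.
$$
With \eqref{wz} we obtain the following upper bounds for $z$:
$$
\begin{array}{c|ccc}
&\alpha\le\frac12+\frac\rho4&\frac12+\frac\rho4\le\alpha\le\frac12+\frac\sigma4&\alpha\ge\frac12+\frac\sigma4\\[2pt]\hline
\sigma=2-4w&1/2-9\rho/14&1/2-2\rho/3&1/2-3\rho/4\\
\sigma=3-8z&(19-13\rho)/48&(19-13\rho)/48&5/12-\rho/3
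\end{array}
$$
Each is at most $\frac{59}{120}-\frac{7\rho}{12}$ at $\rho=\frac15$ and at $\rho=\frac3{10}$, hence in between. This is a contradiction.
\end{proof}

\subsection{A mixed mean value}
Let $f\mid q$, $f>1$. Let $P$ be a smooth polynomial of length $N$, and let $M$ be the polynomial of length $D$ with coefficients $\mu(d)W(d/D)\mathbf 1_{(d,q)=1}$. Put
$$
I(N,T)=\sum_{\substack{\chi\bmod f\\\text{primitive}}}\Big(\frac1T\int_{-T}^T|P(\chi,t)M(\chi^2,2t)|\,dt\Big)^2 .
$$

\begin{lem}\label{aux}
We have $I(N,T)\la q+(1+N/T)(1+D/T)$.
\end{lem}

\begin{proof}
We bound the square by the product of the mean squares of $P$ and $M$ over $t$, insert Fej\'er majorants, and sum over all $\chi\bmod f$. Thus $I\ll f\mathcal N/(ND)$, where $\mathcal N$ counts the $n_i\asymp N$ and $d_i\asymp D$, coprime to $f$, with
$$
n_1d_2^2\equiv n_2d_1^2\ (f),\qquad n_1-n_2\ll N/T,\qquad d_1-d_2\ll D/T .
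$$
The solutions with $n_1=n_2$ or $d_1=d_2$ number $\la ND(1+(N+D)/(Tf))$. For the others we fix $j=(n_1,n_2)\ll N/T$ and $g=(d_1,d_2)\ll D/T$, and apply Lemma \ref{count} with $V_1\asymp N^2/(Tj^2)$ and $V_2\asymp D^2/(Tg^2)$. Since $\min(V_1,V_2)\le(V_1V_2)^{1/2}$, they number $\la ND/T+(ND/T)^2/f$.
\end{proof}

\begin{prop}\label{mixed}
Let $X^{5/12+\epsilon}\le q\le X$, $X^{1/3}\le D\le X$ and $1\le N,T\le X^{12}$. Then, for some $\delta=\delta(\epsilon)>0$,
$$
I(N,T)\ll qX^{-\delta}(D^2/H+N/T)^{1/2}.
$$
\end{prop}

\begin{proof}
Otherwise there is a sequence along which $I\ge qZ^{\nu/2-o(1)}$, where $D^2/H+N/T=Z^\nu$. Write $N=Z^\alpha$ and $D=Z^\beta$. The hypotheses give
\begin{equation}\label{h1}
\nu>0,\qquad\alpha\le\nu+\tau,\qquad\beta<\tfrac7{10}(1-\tau)+\tfrac\nu2 .
\end{equation}
By Cauchy's inequality and pigeonholing, there is a spaced set of $Z^\rho$ points on which $P(\chi,t)$ and $M(\chi^2,2t)$ have sizes $u$ and $w$, with
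\begin{equation}\label{h2}
\rho+u+w\ge1+\nu/2 .
\end{equation}
A character has $\la1$ square roots, so we may assume that the points $(\chi^2,2t)$ are spaced too.

\smallskip\noindent\emph{Case 1: $\rho>\beta-w$.}
Lemma \ref{known} gives $\rho+w\le1$, so that $u\ge\nu/2$. It also gives $\rho+2w\le1+\beta/2$, while $\rho+2u\le1$ by Lemma \ref{smooth}. Hence \eqref{h2} yields $\nu\le\beta/2$, and $\nu<\frac7{15}(1-\tau)$ by \eqref{h1}. Lemma \ref{aux} now forces $\beta\ge1-\nu/2$. Therefore $\beta>\frac23$ and $\nu>\frac3{10}+\frac7{10}\tau$.

Put $\kappa=\max(\frac43,\beta+\frac12)$. Lemma \ref{known}, applied to $M$ and to $P^3$, gives $\rho+2w\le\kappa$ and $\rho+3u\le\max(1,3\alpha)$. So \eqref{h2} implies both $\kappa\ge1+\nu$ and
$$
\Xi:=\kappa+\max(1,3\nu+3\tau)-2-\tfrac32\nu\ge0 .
$$
If $\kappa=\frac43$, then $\nu\le\frac13$ and $\tau<\frac1{21}$, so $\Xi=\max(\frac13-\frac32\nu,\frac32\nu+3\tau-\frac23)<0$. Otherwise $\kappa<\frac65-\frac7{10}\tau+\frac\nu2$. Then $\nu<\frac25-\frac75\tau$, so $\Xi<\max(\frac15-\nu,2\nu+\frac{23}{10}\tau-\frac45)<0$. Both are impossible.

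\smallskip\noindent\emph{Case 2: $\rho\le\beta-w$.}
By \eqref{h1} and \eqref{h2}, $u>\frac3{10}+\frac7{10}\tau$. Lemma \ref{smooth}, and Lemma \ref{known} for $P^2$, give
$$
u\le u^*:=\tfrac38-\tfrac\rho4+\tfrac\tau8,\qquad\rho+2u\le2\nu+2\tau .
$$
Put $x=\frac3{10}-\rho$ and $s=u^*-\frac3{10}-\frac7{10}\tau=\frac x4-\frac{23}{40}\tau$, so that $0<s\le x/4$. From \eqref{h2} we get $w\ge1-\frac34\rho-\frac12u^*-\frac12\tau$. With \eqref{h1} and \eqref{h2}, this leads to
\begin{equation}\label{h3}
w\ge\tfrac58+\tfrac{3x}8+s,\qquad\lambda:=\beta-w<\rho+s,\qquad u^*\le\tfrac3{10}+\tfrac{5x}{16}-\tfrac s4 .
\end{equation}

No Dirichlet $L$-function has a zero of real part above $7/8$ \cite[Theorem 1.1]{OAI}. By Littlewood's argument, $1/L$ is then $\la1$ in any smaller half-plane, up to height $X^{O(1)}$; so is $L$ if the character is non-principal. Hence a M\"obius sum of length $Z^\gamma$, or a smooth sum of that length with a non-principal character, has size at most $3\gamma/4$. In particular $w\le3\lambda$. With \eqref{h3} this gives
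$$
x<\tfrac{11}{115},\qquad\tau<\tfrac15<\rho<\tfrac3{10},\qquad s<\tfrac1{40},\qquad\beta<\tfrac65 .
$$
As $\rho>\tau$, we may discard the points at which $\chi^2$ is principal.

We now apply Heath-Brown's identity for $\mu$ \cite[Ch.~13]{IK}, with M\"obius variables at most $(2D)^{1/4}$, regarding $\chi^2$ as a character modulo $q$. We split the variables by smooth dyadic partitions and separate them in $W(d/D)$ by Mellin inversion, which moves $t$ by $\la1$. This gives boundedly many polynomials $F_i$, of lengths $Z^{\beta_i}$ and sizes $w_i$ on one spaced set of $Z^\rho$ points, with $\sum\beta_i=\beta$ and $\sum w_i\ge w$. Increasing $w$ preserves \eqref{h3}, so we take $w=\sum w_i$.

Put $\lambda_i=\beta_i-w_i\ge0$, so that $w_i\le3\lambda_i$. We also have $w_i\le u^*$. For a M\"obius factor this holds because $\beta_i\le\frac3{10}$, and for a smooth factor by Lemma \ref{smooth}. Both $w_i$ and $\lambda_i$ are additive under multiplication of polynomials, and \eqref{JBeq} holds for any product whose $\lambda$ is less than $\rho$.

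Call $F_i$ small if $\lambda_i<s$. The product $F_0$ of the small factors has $\lambda_0<s$. Otherwise some subproduct would have its $\lambda$ in $[s,2s)$, and \eqref{JBeq} for the complementary product would give $w\le\frac9{20}+6s$. This contradicts \eqref{h3}, because $s\le x/4$ and $x<\frac15$.

Suppose that at least three factors are not small. Divide all the factors into three groups, each containing one of these. The second bound of \eqref{JBeq} applies to the product of any two groups. On adding, we find that $2w-\lambda\le\frac{59}{40}-\frac74\rho$. So $2w<\frac54+\frac34x+s$, contrary to \eqref{h3}.

Hence the full product is $F_0F_1F_2$, where $F_1,F_2$ are single factors or equal to $1$, and $\lambda_1\le\lambda_2$. Since $w_1,w_2\le u^*$, \eqref{h3} gives
$$
w_0\ge\tfrac1{40}-\tfrac x4+\tfrac{3s}2,\qquad w_0+w_1\ge\tfrac{13}{40}+\tfrac x{16}+\tfrac{5s}4 .
$$
Let $j=\lfloor\rho/(2s)\rfloor\ge4$. Then $\lambda_1+j\lambda_0<\rho/2+js\le\rho$, so \eqref{JBeq} applies to $F_1F_0^j$. Using $s>\rho/(2j+2)$, we obtain
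$$
\frac9{20}\ge w_1+jw_0\ge\frac25-\frac{11x}{16}+\frac{(6j-1)s}4>\frac25-\frac{11x}{16}+\frac{23\rho}{40}=\frac{229}{400}-\frac{101x}{80}.
$$
Thus $x>\frac{49}{505}>\frac{11}{115}$, a final contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

Proposition \ref{head} and \eqref{V} evaluate $\|\sum_{D\le X^{1/3}}E_D\|^2$ with a power saving. By \eqref{start} it remains to show that $\|E_D\|^2\la qH^{1/2}X^{-\delta}$ for $X^{1/3}<D\le X$. We use
$$
\|E_D\|^2=\frac1{\varphi(q)}\sum_{\chi\bmod q}|\langle E_D,\bar\chi\rangle|^2 .
$$
Since $\sum_a^*\Delta_d(a)\la\min(1,X/d^2)$, the principal character contributes $\la H$, which is acceptable. For the character induced by a primitive $\chi\bmod f$, $f>1$, the inner product is
$$
\sum_{k\mid q/f}\mu(k)\chi(k)\sum_d\mu(d)W(d/D)\chi(d)^2\sum_{m\le X/(kd^2)}\chi(m).
$$
Fix $f$ and $k$, and put $H'=X/(kf)$, so that $H\le H'\le X/f$. By P\'olya's Fourier expansion, the sum over $m$ is a Gauss sum times
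$$
\sum_{n\ne0}\bar\chi(-n)\frac{e(nH'/d^2)-1}{2\pi in}.
$$
As in \eqref{fourier}, this can be split into smooth dyadic pieces $\pm n\asymp N\le X^{10}$, with an insignificant error. Let $Y=NH'/D^2$. We separate $n$ from $d$ by Mellin inversion in $y=|n|H'/d^2$, after a smooth cut-off to $y\asymp Y$. There are three kinds of term.
\begin{itemize}
\item If $Y\le1$, the transform of $e(\pm y)-1$ is $\ll_A Y(1+|t|)^{-A}$.
\item If $Y>1$, the transform of $e(\pm y)$ is $\ll_AY^{-1/2}(1+|t|/Y)^{-A}$.
\item If $Y>1$, the transform of the constant $1$ is $\ll_A(1+|t|)^{-A}$.
\end{itemize}
Take $P$ with coefficients $(N/n)W(n/N)$. Up to a factor $X^{O(\eta)}$, with $\eta>0$ arbitrarily small, these terms contribute to $\|E_D\|^2$ at most $fD/(qN)$ times
$$
Y^2I(N,X^\eta),\qquad YI(N,YX^\eta),\qquad I(N,X^\eta)
$$
respectively. In the first two cases $N/T\le D^2/H$, and Proposition \ref{mixed} gives $X^{-\delta}fH'H^{-1/2}$. In the third $N>D^2/H'$, and it gives $X^{-\delta}(fH'H^{-1/2}+fH'^{1/2})$. As $fH'\le X$ and $f\le q$, all of these are $\ll qH^{1/2}X^{-\delta}$.\qed

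\section{Appendix}

\subsection{Complete character sums}
For primitive $\chi,\chi'\bmod f$ and an integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $(\det g,f)=1$, let
$$
C(g)=\sum_{x\bmod f}\chi(ax+b)\bar\chi(cx+d)\bar\chi'(x),\qquad G=(b,c,f)(a,d,f).
$$
Let $f_1^2$ be the largest square dividing $f$.

\begin{lem}\label{complete}
There are integers $A,B$, depending only on $\chi$ and $\chi'$, with $(A,B,f_1)\mid4$, such that
$$
C(g)\ll_\epsilon f^{1/2+\epsilon}(GG')^{1/2},\qquad G'=(Aad-Bbc,f_1).
$$
If $abcd=0$, then also $C(g)\ll_\epsilon f^{1/2+\epsilon}G$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may take $f=p^k$. For $k=1$ the claim is trivial if $p\mid G$, and is Weil's bound otherwise.

Let $k\ge2$ and $j=\lfloor k/2\rfloor$. There is a unit $\alpha$ with $\chi(1+z)=e(\alpha z/p^k)$ for $p^{k-j}\mid z$. If $p$ and $k$ are odd, we can arrange that $\chi(1+z)=e(\alpha(z-\bar2z^2)/p^k)$ for $p^j\mid z$. Define $\alpha'$ in the same way from $\chi'$. Under a shift $x\mapsto x+z$, the linear part of the phase is a unit times $zF(x)/p^k$, where
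$$
F(x)=\alpha'(ax+b)(cx+d)-\alpha(ad-bc)x .
$$
The discriminant of $F$ is $(ad-bc)(Aad-Bbc)$, with $A=(\alpha-\alpha')^2$ and $B=(\alpha+\alpha')^2$.

Let $n_i$ be the number of unit roots of $F$ modulo $p^i$. If $k$ is even or $p=2$, summing over $z$ gives $|C(g)|\le p^{k-j}n_j\ll p^{k/2}n_j$. Otherwise we sum over $z\equiv0\pmod{p^j}$, and only roots of $F$ modulo $p^j$ survive. At most two of them have $p\nmid F'(x)$, and each of these gives a Gauss sum of modulus $p^{k/2}$. For the rest the phase is linear, and the sum vanishes unless $p^{j+1}\mid F(x)$. So $|C(g)|\le p^{k/2}(2+p^{-1/2}n_{j+1})$.

Let $p^e$ and $p^v$ be the powers of $p$ in the content and in the discriminant of $F$. As $p^e$ divides $ac$ and $bd$, we have $p^{\min(e,k)}\mid G$. Dividing out the content and completing the square, we find that $n_i\ll\min(p^{v/2},p^{i/2}G^{1/2})$. This proves the first bound. If $abcd=0$, the unit roots of $F$ are those of a polynomial of degree at most one with the same content. Then $n_i\le G$.
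\end{proof}

\subsection{Proof of Lemma \ref{smooth}}
We may assume $w>0$; put $U=Z^w$. By Mellin inversion, $|L(\frac12+it,\chi)|^2\ge Z^{w-o(1)}$ on a spaced set of $R=Z^\rho$ points. We may take the characters to be primitive modulo some $f\mid q$. The fourth moment \cite[Ch.~10]{Mo} gives $\rho+2w\le1$.

Now let $w>\frac3{10}+\frac7{10}\tau$. By the approximate functional equation there are $N\la(fT)^{1/2}$, a real bump function $V$ and a spaced set of $Z^\rho$ points $(\chi_r,t_r)$ on which
$$
NU\la\Big|\sum_nV(n/N)\chi_r(n)n^{-it_r}\Big|^2 .
$$
In particular $U\la N$. For small $\eta>0$ put $L=Z^{-\eta}U^2/(Tq^{1/2})$. Then
\begin{equation}\label{L}
q^{1/10}T\le L\le\min(U,N),\qquad N^2/L\la f .
\end{equation}

\smallskip\noindent\emph{Amplification.}
For primes $\ell\in(L,2L]$ not dividing $f$, and $0<j<\ell$, let $\Lambda_{\ell,j}$ be the lattice of $(m,n)$ with $m\equiv jn\pmod\ell$. Any finite sequence $z_n$ satisfies
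$$
\sum_j\sum_{(m,n)\in\Lambda_{\ell,j}}z_m\bar z_n=\Big|\sum_{\ell\nmid n}z_n\Big|^2+(\ell-1)\Big|\sum_{\ell\mid n}z_n\Big|^2\ge\frac12\Big|\sum_nz_n\Big|^2 .
$$
Write $\Lambda_{\ell,j}=\gamma\Z^2$, where $\det\gamma=\ell$ and the columns of $\gamma$ form a reduced basis. They have lengths $\asymp Y$ and $\asymp L/Y$ for some dyadic $Y$ with $1\le Y\ll L^{1/2}$. The first column and $\ell$ determine $j$, so $O(LY^2)$ matrices belong to each $Y$. Put
$$
\chi[m,n]=\chi(m)\bar\chi(n),\qquad\Phi_r(m,n)=V(m/N)V(n/N)(m/n)^{-it_r}.
$$
Summing over $\ell$ and $r$, we find that for the matrices belonging to some $Y$,
\begin{equation}\label{amp}
LRNU\la\sum_{v\in\Z^2}|\Psi(v,v)|,\qquad\Psi(x,v)=\sum_\gamma\sum_r\chi_r[\gamma x]\Phi_r(\gamma v).
\end{equation}
Only $v_1\ll N/Y$ and $v_2\ll NY/L$ with $(v_1,v_2,f)=1$ occur, and $\Psi$ depends on $x$ only through its class in $\mathbb P^1(\Z/f\Z)$. The terms with $v_2=0$ contribute $O(RNL^{3/2})$. Among the other vectors, the pairs in the same class satisfy $v_1v_2'\equiv v_2v_1'\pmod f$. By \eqref{L} and the divisor bound there are $\la N^2/L$ such pairs. So Cauchy's inequality bounds the rest of \eqref{amp} by
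$$
\la NL^{-1/2}\Big(\sum_{x}\sup_{v\in\mathbb R^2}|\Psi(x,v)|^2\Big)^{1/2}.
$$

Put $v=(Nz_1/Y,NYz_2/L)$. Then $\gamma v=N\gamma_0z$, where $\gamma_0$ and $\gamma_0^{-1}$ are bounded, and $|z|\asymp1$ on the support. A radial derivative costs $O(1)$ and an angular one costs $O(T)$. By Sobolev's inequality, the last sum over $x$ is $\ll T$ times a bounded number of expressions
$$
\Sigma=\int_{|z|\asymp1}\sum_x\Big|\sum_\gamma a_\gamma(z)\sum_rc_r\chi_r[\gamma x]\,y_\gamma(z)^{-it_r}\Big|^2dz .
$$
Here $a_\gamma,c_r\ll1$, and $y_\gamma(z)$ is the ratio of the coordinates of $\gamma_0z$, which is $\asymp1$ on the support of $a_\gamma$. We claim that
\begin{equation}\label{Sigma}
\Sigma\la L^2fR+L^4f^{1/2}R^2 .
\end{equation}
Granting this, \eqref{amp} gives
$$
U\la L^{1/2}+\Big(\frac{qT}{RL}\Big)^{1/2}+(LT)^{1/2}q^{1/4}.
$$
The first and third terms are smaller than $U$ by a power of $Z$. Hence $R\la qT/(LU^2)=Z^\eta q^{3/2}T^2U^{-4}$, and we let $\eta\to0$.

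\smallskip\noindent\emph{Proof of \eqref{Sigma}.}
Expand the square into pairs $\gamma,\gamma'$. The integer matrix
$$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\ell'\gamma\gamma'^{-1}=\ell'\gamma_0\gamma_0'^{-1}$$
has entries $O(L)$ and determinant $\ell\ell'$. By Cauchy's inequality, orthogonality and the spacing of the $t_r$, every pair contributes $O(fR)$. After the substitution $x\mapsto\gamma'^{-1}x$, it also contributes $\ll\sum_{r,s}|C(g)|$, where $C(g)$ is formed with $\chi_r$ and $\chi_s$.

If $g\equiv0\pmod\ell$, then $\ell=\ell'$ and $g/\ell$ is bounded, so there are $O(L^2)$ such pairs. Otherwise $g$ and $\ell$ determine the pair, since the columns of $g$ lie in $\Lambda_{\ell,j}$. There are $\la L^2$ matrices $g$ which have two zero entries, or which have $abcd\ne0$ and $\ell\ell'\mid ad$. For all these exceptional pairs we use the bound $O(fR)$.

For the remaining $g$ we fix $r,s$ and use Lemma \ref{complete}. Suppose that exactly one entry vanishes, say $c$. Then $ad=\ell\ell'$ and $G=(b,f)$, so the sum of $G$ over such matrices is $\la L^3$.

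Otherwise $h=\gcd(ad,bc)$ is $1$, $\ell$ or $\ell'$. Fix $h$ and the divisors $(b,c,f)$, $(a,d,f)$, $G'$ of $f$. The vector $(ad/h,bc/h)$ is primitive, has length $O(L^2/h)$, and determines $\la1$ matrices. It lies in a fixed lattice of index $\gg G'$, and in one of index $G^2$. So it takes $\ll1+L^4h^{-2}(GG')^{-1/2}$ values. Also $G\ll L^2/h$ and $G'\le f^{1/2}$. The sum of $(GG')^{1/2}$ over these matrices is therefore
$$
\la\sum_{h\in\{1\}\cup(L,2L]}\Big(\frac{L^4}{h^2}+\frac{f^{1/4}L}{h^{1/2}}\Big)\ll L^4+f^{1/4}L^{3/2}\ll L^4,
$$
by \eqref{L}. This proves \eqref{Sigma} and the lemma.\qed

\end{document}
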